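\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
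\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Classification of $d$-abelian truncated subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT$ be a triangulated category with a t-structure, and let $\cT[0,m]$ consist of the objects concentrated in degrees $0,\ldots,m$. J\o rgensen and Sen proved that $\cT[0,m]$ is $(3m+1)$-abelian for the standard t-structure on the derived category of a hereditary abelian category. We give a necessary and sufficient condition for $\cT[0,m]$ to be $d$-abelian, valid for every t-structure, every $m$ and every $d$. Outside the semisimple case, the values of $d$ which occur are exactly $1,4,\ldots,3m+1$.

We also obtain necessary and sufficient conditions in higher dimension. The $(n+2)$-angulated form of their theorem holds without its hypothesis of closure under $n$-extensions. If $\cM$ is an $n$-cluster tilting subcategory of any non-semisimple abelian category $\cC$ and $m\geq1$, then the additive closure of $\cM,\Sigma^n\cM,\ldots,\Sigma^{mn}\cM$ in $D^b(\cC)$ is $d$-abelian if and only if $\gldim\cC\leq n$ and $d=(n+2)(m+1)-2$.
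\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jasso's $d$-abelian categories \cite{Jas16} are additive categories in which exact sequences with $d+2$ terms take the place of short exact sequences. Up to questions of size, they are the same as $d$-cluster tilting subcategories of abelian categories \cite{Jas16,Kva22,EN22}. J\o rgensen and Sen \cite{JS25}, building on the representation finite case in \cite{Sen23}, showed that truncating a derived category can produce such a category. In this article we determine exactly when truncation does so.

\begin{definition}
Let $\cT$ be a triangulated category with suspension $\Sigma$ and a t-structure $(\cT_{\geq0},\cT_{\leq0})$, indexed homologically and not necessarily bounded. Its \emph{truncated subcategories} are
\[
\cT[i,j]:=\cT_{\geq i}\cap\cT_{\leq j}.
\]
For objects $A,B$ of the heart $\cH=\cT[0,0]$, put $E^j(A,B):=\Hom_\cT(A,\Sigma^jB)$. For the standard t-structure on $D^b(\cC)$, where $\cC$ is abelian, we write $\cC[i,j]$ for $\cT[i,j]$.
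\end{definition}

The categories $\cT[0,m]$ are also known as extended hearts \cite{Zho24}. By \cite[Thm.~A]{JS25}, the category $\cC[0,m]$ is $(3m+1)$-abelian if $\cC$ is hereditary. By \cite[Thm.~A$'$]{JS25}, the converse holds if $m\geq1$ and $\cC$ is small with enough injectives or projectives. Our main result contains both statements. We call a category \emph{semisimple} if it is abelian and all its short exact sequences split. Such a category is $d$-abelian for every $d$.

\begin{mainthm}\label{thm A}
Let $\cT$ be a triangulated category with a t-structure, and let $m\geq0$ and $d\geq1$. If $E^1=\cdots=E^{m+1}=0$, then $\cT[0,m]$ is semisimple. Otherwise, $\cT[0,m]$ is $d$-abelian if and only if
\[
d=3(m-r)+1
\]
for an integer $0\leq r\leq m$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cond a} $E^j=0$ whenever $1\leq j\leq m+1$ and $j\neq r+1$.
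\item\label{cond b} If $0<2r\leq m$, then for all $\xi\in E^{r+1}(A,B)$ and $\eta\in E^{r+1}(B,C)$ with $(\Sigma^{r+1}\eta)\xi=0$, there is a decomposition $B=B'\oplus B''$ such that $\xi$ factors through the summand $\Sigma^{r+1}B'$ and $\eta$ vanishes on $B'$.
\end{enumerate}
\end{mainthm}

If the heart is not semisimple, then only $r=0$ is possible, and the criterion reads $d=3m+1$ and $E^2=\cdots=E^{m+1}=0$. The cases $r\geq1$ have no counterpart for standard t-structures.

\begin{maincor}\label{cor B}
\leavevmode
\begin{enumerate}[label=\textup{\roman*)}]
\item Let $\cC$ be any abelian category and $m\geq1$. Then $\cC[0,m]$ is $d$-abelian if and only if $\cC$ is semisimple, or $\cC$ is hereditary and $d=3m+1$.
\item Fix $m\geq0$. There is a t-structure for which $\cT[0,m]$ is $d$-abelian and not semisimple if and only if $d\in\{1,4,\ldots,3m+1\}$.
\item Let $\Gamma$ be any finite quiver, $\KK$ a field and $J\subseteq\KK\Gamma$ the arrow ideal. View $\KK\Gamma/J^2$ as a dg algebra with zero differential and arrows in homological degree $r\geq1$. If $\cT$ is the derived category of its dg modules with finite dimensional total homology, then $\cT[0,2r]$ is $(3r+1)$-abelian.
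\item Let $p$ be a prime. The homotopy category of $p$-local spectra with homotopy groups in degrees $0,\ldots,m$ is $d$-abelian if and only if $m\leq2p-4$ and $d=3m+1$.
\end{enumerate}
\end{maincor}

Already for a single loop, the category in part iii) is not equivalent to any $\cC[0,m]$; see Remarks \ref{remarks examples}. There is another higher analogue of abelian categories, namely the abelian truncated dg categories of Mochizuki \cite{Moc25}. These are the extended hearts of t-structures on pretriangulated dg categories \cite[Thm.~5.4]{Plo26}, so Theorem \ref{thm A} also decides when their homotopy categories are $d$-abelian in Jasso's sense.

We turn to $(n+2)$-angulated categories \cite{GKO13}.

\begin{definition}\label{def split}
Let $\cT$ be $(n+2)$-angulated with suspension $\Sigma_n$. A \emph{split t-structure} is a pair of additive subcategories $\cT_{\geq0}$, $\cT_{\leq-1}$ such that
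\begin{enumerate}[label=\alph*)]
\item $\Hom(\cT_{\geq0},\cT_{\leq-1})=0$ and $\Sigma_n\cT_{\geq0}\subseteq\cT_{\geq0}$,
\item every object is isomorphic to $U\oplus V$ with $U\in\cT_{\geq0}$ and $V\in\cT_{\leq-1}$.
\end{enumerate}
We put $\cT_{\geq i}=\Sigma_n^i\cT_{\geq0}$, $\cT_{\leq j}=\Sigma_n^{j+1}\cT_{\leq-1}$ and $\cT[i,j]=\cT_{\geq i}\cap\cT_{\leq j}$.
\end{definition}

This includes the setting of \cite[Def.~1.2]{JS25}. For $n\geq2$, the splitting is forced by the natural two-sided analogue of truncation triangles; see Remark \ref{remark split}.

\begin{mainthm}\label{thm C}
Let $\cT$ be an $(n+2)$-angulated category with a split t-structure, let $m\geq0$ and put $d=(n+2)(m+1)-2$. Then $\cT[0,m]$ is closed under $n$-extensions. It is $d$-abelian if and only if $\cT[0,0]$ has split idempotents.
\end{mainthm}

Thus, of the two extra hypotheses in \cite[Thm.~D]{JS25}, closure under $n$-extensions is automatic and splitting of idempotents is necessary. J\o rgensen and Sen ask for a reverse implication analogous to their Theorem A$'$ \cite[Problem 6.2]{JS25}. Since heredity is built into a split t-structure, such a result has to start from a setting without one. Our last theorem does this. We write $\gldim\cC\leq n$ if $\Ext^q_\cC=0$ for all $q>n$.

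\begin{mainthm}\label{thm D}
Let $\cM$ be an $n$-cluster tilting subcategory of an abelian category $\cC$, let $m\geq1$, and put
\[
\cM^{(m)}:=\Big\{\,\bigoplus_{j=0}^m\Sigma^{jn}M_j\;\Big|\;M_j\in\cM\,\Big\}\subseteq D^b(\cC).
\]
Then $\cM^{(m)}$ is $d$-abelian if and only if $\cC$ is semisimple, or $\gldim\cC\leq n$ and $d=(n+2)(m+1)-2$.
\end{mainthm}

For modules over an $n$-representation finite algebra, the ``if'' part is \cite[Thm.~C]{JS25}. In general it follows from Theorem \ref{thm C} and a theorem of Iyama \cite[Thm.~1.21]{Iya11}, which He and He \cite[Thm.~A]{HH26} recently extended to arbitrary abelian categories. For $n\geq2$, they also prove that $\gldim\cC\leq n$ is necessary for $\cM$ to have an $(n+2)$-angulated bounded derived category. The main content of Theorem \ref{thm D} is the ``only if'' part, where no angulated structure is available and nothing is assumed about $\Ext^q(\cM,\cM)$ for $q>n$.

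All references to \cite{JS25} concern the version of September 2025. In \cite[Rem.~4.6]{LYZ}, its Theorem C is cited from a paper of J\o rgensen, Klapproth and Sen, which we have not seen.

Section \ref{sec prelim} fixes terminology and gives a criterion for being $d$-abelian. Section \ref{sec construction} proves Theorem \ref{thm C} and the ``if'' parts of Theorems \ref{thm A} and \ref{thm D}. Section \ref{sec converse} completes Theorem \ref{thm A} and deduces Corollary \ref{cor B}, and Section \ref{sec higher converse} completes Theorem \ref{thm D}. Section \ref{sec questions} contains two questions.

\section{Preliminaries}\label{sec prelim}

Subcategories are full and closed under isomorphisms. We pass to a larger universe when needed, so there are no smallness assumptions. Complexes \emph{of objects of} a truncated subcategory are indexed cohomologically.

\subsection{$d$-abelian categories}

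Let $\cE$ be an additive category and $X$ a complex in $\cE$. We say that $X$ is \emph{left exact in degree $i$} if $H^i\Hom(U,X)=0$ for all $U\in\cE$. It is \emph{right exact in degree $i$} if the homology $H_i\Hom(X,U)$ at $\Hom(X^i,U)$ vanishes for all $U\in\cE$. Both properties are invariant under homotopy equivalence.

A \emph{cokernel sequence} of a morphism $f$ is a complex
\[
X^0\xrightarrow{f}X^1\to X^2\to\cdots
\]
which is right exact in degrees $\geq1$. It is a \emph{$d$-cokernel} if it vanishes in degrees $>d+1$. A \emph{$d$-exact sequence} is a $d$-cokernel which is also left exact in degrees $\leq d$. Kernel sequences and $d$-kernels are dual.

\begin{definition}[{\cite[Def.~3.1]{Jas16}}]
The category $\cE$ is \emph{$d$-abelian} if it has split idempotents and the following hold in both $\cE$ and $\cE^{\mathrm{op}}$: every morphism has a $d$-cokernel, and every $d$-cokernel of a monomorphism is $d$-exact.
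\end{definition}

The Yoneda embedding turns a cokernel sequence of $f$ into a projective resolution of the cokernel of $\Hom(f,-)$. This viewpoint is developed in \cite{Gul24}. It gives two facts which we use freely. First, any two cokernel sequences of $f$ are homotopy equivalent. Second, a complex which is bounded below and right exact in all degrees is contractible; dually, so is a complex which is bounded above and left exact in all degrees. The first fact implies the following.

\begin{lemma}\label{lem test}
In a $d$-abelian category, every cokernel sequence of a monomorphism is left exact in all degrees other than $d+1$.\qed
\end{lemma}

In the other direction, it is enough to control monomorphisms and epimorphisms.

\begin{lemma}\label{lem criterion}
Assume that $\cE$ has split idempotents and that the following hold in both $\cE$ and $\cE^{\mathrm{op}}$.
\begin{enumerate}[label=\textup{\roman*)}]
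\item Every morphism has a bounded cokernel sequence.
\item Every monomorphism has a cokernel sequence which is homotopy equivalent to a $d$-exact sequence.
\end{enumerate}
Then $\cE$ is $d$-abelian.
\end{lemma}

\begin{proof}
By ii), every $d$-cokernel of a monomorphism is $d$-exact. By symmetry, it remains to construct $d$-cokernels. Let $X$ be a cokernel sequence of $f$ which vanishes in degrees $>p$, where $p\geq d+2$. We show that it can be shortened.

Its last differential $g:X^{p-1}\to X^p$ is epic. Let $Y$ be a kernel sequence of $g$, indexed so that it ends in degree $p$. The identity in degrees $p-1$ and $p$ extends to a chain map $u:X\to Y$. By ii) in $\cE^{\mathrm{op}}$, the complex $Y$ is homotopy equivalent to a complex $Y'$ concentrated in degrees $p-d-1,\ldots,p$. These degrees are positive, so $X$ is right exact in each of them. By induction on the length of $Y'$, every chain map $X\to Y'$ is null homotopic. Hence so is $u$, and in degree $p$ this says that $g$ is a split epimorphism. We can therefore remove a summand $X^p\xrightarrow{1}X^p$ from $X$. This does not affect $f$, since $p-1\geq2$.
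\end{proof}

\subsection{Helices}

The \emph{helix} of an $(n+2)$-angle $X^0\to\cdots\to X^{n+1}\to\Sigma_nX^0$ is its extension to a doubly infinite complex with $X^{i+n+2}=\Sigma_nX^i$ and $\partial^{i+n+2}=\Sigma_n\partial^i$. It is left and right exact in all degrees \cite[Prop.~2.5]{GKO13}.

Now let $\cT$ be triangulated with a t-structure \cite{BBD82}. We denote the truncation functors by $\tau_{\geq i}$, $\tau_{\leq i}$ and the homology functors by $H_i:\cT\to\cH$. Recall that $E^1=\Ext^1_\cH$, so $E^1=0$ if and only if $\cH$ is semisimple. Consider a triangle
\begin{equation}\label{eq triangle}
X\xrightarrow{f}Y\to Z\xrightarrow{h}\Sigma X\qquad\text{with }X,Y\in\cT[0,m].
\end{equation}
Its \emph{truncated helix} is the complex
\[
X\xrightarrow{f}Y\to\tau_{\leq m}Z\to\tau_{\leq m}\Sigma X\to\tau_{\leq m}\Sigma Y\to\cdots,
\]
which has $\tau_{\leq m}\Sigma^jZ$ in degree $3j+2$. The first part of the next lemma is the argument of \cite[Prop.~4.2]{JS25}.

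\begin{lemma}\label{lem helix}
Put $\cE=\cT[0,m]$.
\begin{enumerate}[label=\textup{\roman*)}]
\item The truncated helix of \eqref{eq triangle} is a bounded cokernel sequence of $f$ in $\cE$.
\item If $Z\in\cH$, then $f$ is monic in $\cE$.
\item If $f$ is monic in $\cE$, then $h$ factors through $Z\to H_0Z$, and $Z\in\cE$.
\item $\cE$ has split idempotents.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $Z\in\cT[0,m+1]$. So all terms lie in $\cE$, and they vanish in degrees $>3m+2$. Right exactness follows from $\Hom(\tau_{\leq m}-,U)\cong\Hom(-,U)$ for $U\in\cE$.

ii) This holds because $\Hom(\cE,\Sigma^{-1}Z)=0$.

iii) The composite $\Sigma^{-1}\tau_{\geq1}Z\to\Sigma^{-1}Z\to X$ lies in $\cE$ and is killed by $f$, so it is zero. Thus $h$ factors through $H_0Z$, and in particular $H_{m+1}h=0$. As $H_{m+1}Y=0$, the long exact sequence gives $H_{m+1}Z=0$.

iv) A triangulated category with a bounded t-structure has split idempotents \cite{LC07}. This applies to $\bigcup_l\cT[-l,l]$, in which $\cE$ is closed under summands.
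\end{proof}

\subsection{Cluster tilting subcategories}\label{subsec ct}

A subcategory $\cM$ of an abelian or triangulated category is \emph{$n$-cluster tilting} if it is functorially finite and
\[
\cM=\{X\mid\Ext^i(X,\cM)=0\text{ for }0<i<n\}=\{X\mid\Ext^i(\cM,X)=0\text{ for }0<i<n\}.
\]
In an abelian category $\cC$, it is also required to be generating and cogenerating. It then has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\cM$ is $n$-abelian \cite[Thm.~3.16]{Jas16}. Since it generates and cogenerates, its morphisms are monic or epic exactly when they are so in $\cC$, and its $n$-exact sequences are exact in $\cC$.
\item\label{C2} Every object of $\cC$ has a finite resolution and a finite coresolution by objects of $\cM$; see \cite[Prop.~3.17]{Jas16} and its dual.
\item\label{C3} Finitely many classes in groups $\Ext^q(L,-)$ with $q>0$ can be killed by pulling back along one epimorphism $L'\to L$ with $L'\in\cM$. Indeed, a Yoneda extension is killed by its own last morphism, and $\cM$ generates.
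\end{enumerate}

\section{Construction of $d$-abelian truncations}\label{sec construction}

We treat the settings of Theorems \ref{thm A}, \ref{thm C} and \ref{thm D} in turn. Each subsection has its own set-up.

\subsection{From t-structures to $d$-abelian categories}

\begin{setup}\label{setup t}
Let $\cT$ be triangulated with a t-structure, and let $0\leq r\leq m$ satisfy conditions \ref{cond a} and \ref{cond b} of Theorem \ref{thm A}. Put $\cE=\cT[0,m]$, $d=3(m-r)+1$ and
\[
\cK:=\{P\in\cT[0,r]\mid H_iP=0\text{ for }0<i<r\}.
\]
The category $\cK$ contains $\cH$ and $\Sigma^r\cH$ and is closed under extensions. Let $\cE_+$ consist of the objects of $\cE$ of the form $\bigoplus_{j=1}^m\Sigma^jP_j$ with $P_j\in\cK$.
\end{setup}

\begin{lemma}\label{lem key}
Let $\xi:A\to\Sigma X$ with $A\in\cH$ and $X\in\cE_+$. Then there is a decomposition $X\cong\Sigma^rB'\oplus X'$ with $B'\in\cH$ and $X'\in\cE_+$ such that $\xi$ factors through the summand $\Sigma^{r+1}B'$.
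\end{lemma}

\begin{proof}
We can treat each component of $\xi$ separately, so assume $X=\Sigma^jP$ with $P\in\cK$ and $1\leq j\leq m$. If $r=0$, then $\xi\in E^{j+1}(A,P)=0$ and we take $B'=0$.

Let $r\geq1$. There is a triangle
\begin{equation}\label{eq two stage}
\Sigma^rC\to P\xrightarrow{\pi}B\xrightarrow{\eta}\Sigma^{r+1}C
\end{equation}
with $B,C\in\cH$. Since $X\in\cE$, we have $C=0$ or $j+r\leq m$. In either case $E^{j+r+1}(A,C)=0$ by \ref{cond a}. Hence $\xi$ is determined by
\[
\bar\xi:=(\Sigma^{j+1}\pi)\xi\in E^{j+1}(A,B).
\]
If $j\neq r$, then $\bar\xi=0$ by \ref{cond a}, so $\xi=0$ and we take $B'=0$. If $j=r$ and $C=0$, we take $B'=B$.

In the remaining case $j=r$ and $2r\leq m$. We have $(\Sigma^{r+1}\eta)\bar\xi=0$, so \ref{cond b} provides a decomposition $B=B'\oplus B''$. As $\eta$ vanishes on $B'$, we can write $P=B'\oplus P''$ with $P''\in\cK$ and $\pi=1_{B'}\oplus\pi''$. The morphism $\bar\xi$ factors through $\Sigma^{r+1}B'$. The resulting composite $A\to\Sigma^{r+1}B'\to\Sigma^{r+1}P$ has the same composite with $\Sigma^{r+1}\pi$ as $\xi$, so it equals $\xi$. Take $X'=\Sigma^rP''$.
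\end{proof}

\begin{lemma}\label{lem decomposition}
Every object of $\cE$ is the direct sum of an object of $\cK$ and an object of $\cE_+$.
\end{lemma}

\begin{proof}
We prove this for $X\in\cT[0,l]$ by induction on $l\leq m$, the case $l=0$ being clear. The induction hypothesis, applied to $\Sigma^{-1}\tau_{\geq1}X$, shows that $\tau_{\geq1}X\in\cE_+$. Apply Lemma \ref{lem key} to the last morphism of the triangle
\[
\tau_{\geq1}X\to X\to H_0X\to\Sigma\tau_{\geq1}X.
\]
We obtain $X\cong P\oplus X'$, where $X'\in\cE_+$ and $P$ is an extension of $H_0X$ by $\Sigma^rB'$. Thus $P\in\cK$.
\end{proof}

\begin{proposition}\label{prop mono}
If $f$ is monic in $\cE$, then the truncated helix of \eqref{eq triangle} is the direct sum of a $d$-exact sequence and a contractible complex.
\end{proposition}

\begin{proof}
By Lemma \ref{lem helix}, we have $Z\in\cE$, and $h$ is a composite $Z\to A\xrightarrow{\xi}\Sigma X$ with $A=H_0Z$. Use Lemma \ref{lem decomposition} to write $Z=Q\oplus Z'$ and $X=P_0\oplus X_+$ with $Q,P_0\in\cK$ and $Z',X_+\in\cE_+$. Then $h$ vanishes on $Z'$. Lemma \ref{lem key} gives $X_+=\Sigma^rB'\oplus X'$ such that $\xi$ factors through $\Sigma P$, where $P=P_0\oplus\Sigma^rB'\in\cK$. So \eqref{eq triangle} is the direct sum of the split triangle $X'\to X'\oplus Z'\to Z'\xrightarrow{0}\Sigma X'$ and a triangle
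\begin{equation}\label{eq K triangle}
P\to R\to Q\xrightarrow{h'}\Sigma P
\end{equation}
in which $P,R,Q\in\cK$ and $h'$ factors through $A$. The truncated helix of the split triangle is contractible. Let $W$ be the truncated helix of \eqref{eq K triangle}, and put $s=m-r$.

In degrees up to $3s+2=d+1$ truncation has no effect, and this part of $W$ is
\begin{equation}\label{eq d exact}
P\to R\to Q\to\Sigma P\to\cdots\to\Sigma^sP\to\Sigma^sR\to\Sigma^sQ.
\end{equation}
If $r=0$, this is all of $W$. If $r\geq1$, the rest of $W$ consists of the pieces
\begin{equation}\label{eq pieces}
\Sigma^jH_0P\to\Sigma^jH_0R\to\Sigma^jH_0Q\qquad(s<j\leq m).
\end{equation}
Since $H_1h'=0$, the sequence $0\to H_0P\to H_0R\to H_0Q\to0$ is exact, and it splits because $E^1=0$. The differential of $W$ which enters \eqref{eq pieces} corresponds by adjunction to the composite
\[
\Sigma^{j-1}Q\to\Sigma^{j-1}A\to\Sigma^jP\to\Sigma^jH_0P,
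\]
which is zero, again because $E^1=0$. So $W$ is the direct sum of \eqref{eq d exact} and a contractible complex.

Finally, \eqref{eq d exact} is $d$-exact. It is right exact in degrees $\geq1$ as a summand of a cokernel sequence. It is left exact in degrees $1,\ldots,d$ as a segment of a helix, and in degree $0$ because $P\to R$ is a summand of $f$.
\end{proof}

We can now prove the first assertion and the ``if'' part of Theorem \ref{thm A}.

\begin{theorem}\label{thm sufficiency}
In Set-up \ref{setup t}, the category $\cT[0,m]$ is $(3(m-r)+1)$-abelian. For any t-structure with $E^1=\cdots=E^{m+1}=0$, the category $\cT[0,m]$ is semisimple.
\end{theorem}

\begin{proof}
Conditions \ref{cond a} and \ref{cond b} also hold for the opposite t-structure on $\cT^{\mathrm{op}}$; in \ref{cond b}, interchange $\xi$ with $\eta$ and $B'$ with $B''$. Moreover, $\cT^{\mathrm{op}}[0,m]=\cT[-m,0]^{\mathrm{op}}\simeq\cE^{\mathrm{op}}$. So Lemma \ref{lem helix} and Proposition \ref{prop mono} supply all hypotheses of Lemma \ref{lem criterion}.

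If $E^1=\cdots=E^{m+1}=0$, then Set-up \ref{setup t} holds with $r=0$. By Lemma \ref{lem decomposition}, each object of $\cE$ is a sum of objects of $\cH,\Sigma\cH,\ldots,\Sigma^m\cH$. There are no nonzero morphisms between two different ones of these categories, so $\cE\simeq\cH^{m+1}$, and $\cH$ is semisimple.
\end{proof}

\subsection{From split t-structures to $d$-abelian categories}

\begin{setup}\label{setup split}
Let $\cT$ be $(n+2)$-angulated with a split t-structure, let $m\geq0$, and put $\cE=\cT[0,m]$ and $d=(n+2)(m+1)-2$.
\end{setup}

By Definition \ref{def split}, each of $\cT_{\geq i}$ and $\cT_{\leq i-1}$ is the Hom-orthogonal of the other. Hence they are closed under summands, and $\cT_{\leq i-1}\subseteq\cT_{\leq i}$. Their inclusions have a right adjoint $\tau_{\geq i}$ and a left adjoint $\tau_{\leq i-1}$, respectively, and the natural sequence $\tau_{\geq i}X\to X\to\tau_{\leq i-1}X$ is split exact for each object $X$.

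Recall that $\cE$ is \emph{closed under $n$-extensions} if each $\delta:X^{n+1}\to\Sigma_nX^0$ with $X^0,X^{n+1}\in\cE$ is the last morphism of an $(n+2)$-angle with $X^1,\ldots,X^n\in\cE$. The following is Theorem \ref{thm C}. As in \cite{JS25}, the $d$-cokernels are obtained by truncating a helix. Truncating on both sides makes any choice of angle work.

\begin{theorem}\label{thm split}
The category $\cE$ is closed under $n$-extensions. It is $d$-abelian if and only if $\cT[0,0]$ has split idempotents.
\end{theorem}

\begin{proof}
\emph{Idempotents.} If idempotents split in $\cE$, then they split in $\cT[0,0]$, which is closed under summands. For the converse, compare \cite[Lem.~3.13]{JS25}. An object of $\cE$ is a sum of objects of $\cT[j,j]=\Sigma_n^j\cT[0,0]$ for $0\leq j\leq m$, and an idempotent $e$ on it is a triangular matrix. The diagonal part $e'$ is a split idempotent. The matrix $u=e'e+(1-e')(1-e)$ is triangular with identity diagonal, hence invertible, and $ue=e'u$. So $e$ splits.

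We now check the remaining axioms for $\cE$. They follow for $\cE^{\mathrm{op}}$ by symmetry.

\emph{Existence of $d$-cokernels.} Let $f:X^0\to X^1$ be a morphism in $\cE$, and let $X$ be the helix of any $(n+2)$-angle starting with $f$. Consider the complexes
\[
P=\tau_{\geq0}X,\qquad Q=\tau_{\leq-1}X,\qquad R=\tau_{\geq m+1}X,\qquad C=\tau_{\leq m}P.
\]
They form degreewise split exact sequences
\begin{equation}\label{eq two sequences}
0\to C\to\tau_{\leq m}X\to Q\to0,\qquad 0\to R\to P\to C\to0.
\end{equation}
The complex $C$ lies in $\cE$ and agrees with $f$ in degrees $0$ and $1$. We have $C^{d+2}=0$ because $X^{d+2}=\Sigma_n^{m+1}X^0\in\cT_{\geq m+1}$.

By adjunction, $Q$ is right exact in all degrees as a complex in $\cT_{\leq-1}$. Since $Q^0=Q^1=0$, its part in degrees $\geq0$ is a direct summand, and this summand is contractible. For $U\in\cE$, the complex $\Hom(\tau_{\leq m}X,U)\cong\Hom(X,U)$ is exact. The first sequence in \eqref{eq two sequences} therefore gives
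\[
H_i\Hom(C,U)\cong H_{i-1}\Hom(Q,U)=0\qquad(i\geq1).
\]
So $C^0\to\cdots\to C^{d+1}$ is a $d$-cokernel of $f$.

\emph{Monomorphisms.} Suppose that $f$ is monic in $\cE$. By the adjunction for $\tau_{\leq m}$, it is monic in $\cT_{\geq0}$, so $P^{-1}\to P^0$ is zero. As a complex in $\cT_{\geq0}$, the complex $P$ is left exact in all degrees. Hence its part in negative degrees is a contractible direct summand. Now $R$ is isomorphic to $\Sigma_n^{m+1}P$ with degrees raised by $d+2$. So the part of $R$ in degrees $\leq d+1$ is a contractible direct summand. For $U\in\cE$, the second sequence in \eqref{eq two sequences} gives
\[
H^i\Hom(U,C)\cong H^{i+1}\Hom(U,R)=0\qquad(1\leq i\leq d).
\]
Thus this $d$-cokernel of $f$ is $d$-exact, and so is every other one by homotopy invariance.

\emph{Closure under $n$-extensions.} Complete $\delta$ to an $(n+2)$-angle, and now let $X$ denote the finite complex $X^0\to\cdots\to X^{n+1}$. The complex $\tau_{\leq-1}X$ vanishes in degrees $0$ and $n+1$ and is right exact in $\cT_{\leq-1}$ in the other degrees, so it is contractible. A degreewise split epimorphism onto a contractible complex splits, so $X\cong\tau_{\geq0}X\oplus\tau_{\leq-1}X$. Summands of $(n+2)$-angles are $(n+2)$-angles, so $\tau_{\geq0}X$ and $\delta$ form one. The dual argument removes the part in $\cT_{\geq m+1}$ from this angle.
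\end{proof}

\begin{remark}\label{remark split}
Let $n\geq2$, and let $\cU,\cV$ be subcategories of an $(n+2)$-angulated category with $\Hom(\cU,\cV)=0$ and $\Sigma_n\cU\subseteq\cU$. Suppose that $X$ occurs in angles
\[
U\xrightarrow{i}X\xrightarrow{v}V^1\to\cdots\to V^n\to\Sigma_nU,\qquad
U^1\to\cdots\to U^n\to X\xrightarrow{p}V\to\Sigma_nU^1
\]
with $U,U^j\in\cU$ and $V,V^j\in\cV$. For $n=1$ both would be the usual truncation triangle. We claim that $X\cong U\oplus V$.

The map $\Hom(p,-)$ is bijective on $\cV$, and $\Hom(-,i)$ is bijective on $\cU$. So $v=ap$ for some $a$, and $a$ is killed by $V^1\to V^2$. Hence $a=vs$ for some $s$. Then $v(1-sp)=0$, so $1=sp+it$ for some $t$. Since $pi=0$, we get $p=psp$ and $i=iti$. Therefore $ps=1$ and $ti=1$, which proves the claim.
\end{remark}

\subsection{From cluster tilting subcategories to $d$-abelian categories}

\begin{setup}\label{setup ct}
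Let $\cM$ be an $n$-cluster tilting subcategory of an abelian category $\cC$ with $\gldim\cC\leq n$. Let $\cU\subseteq D^b(\cC)$ consist of the finite direct sums of objects $\Sigma^{jn}M$ with $j\in\ZZ$ and $M\in\cM$.
\end{setup}

The next lemma is due to Iyama \cite[Thm.~1.21]{Iya11} for module categories and to He and He \cite[Thm.~A]{HH26} in general. We include a proof for completeness.

\begin{lemma}\label{lem U}
The subcategory $\cU$ is $n$-cluster tilting in $D^b(\cC)$.
\end{lemma}

\begin{proof}
Since $\Ext^q(\cM,\cM)=0$ for $q\neq0,n$, we have $\Hom(\cU,\Sigma^i\cU)=0$ for $0<i<n$. For each $Z\in D^b(\cC)$ and $q\in\ZZ$, there is a morphism $Z\to\Sigma^qM$ with $M\in\cM$ which is monic on $H_q$: embed the cokernel of $Z_{q+1}\to Z_q$ into an object of $\cM$.

Suppose $\Hom(Z,\Sigma^i\cU)=0$ for $0<i<n$. Then $H_qZ=0$ for $q\notin n\ZZ$. As $\gldim\cC\leq n$, the truncation triangles of $Z$ split, so $Z\cong\bigoplus_j\Sigma^{jn}H_{jn}Z$. Each $H_{jn}Z$ lies in $\cM$ by the defining Ext condition, so $Z\in\cU$.

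Next let $Z$ be arbitrary. We have $\Hom(Z,\Sigma^{jn}\cM)=0$ for all but finitely many $j$. To obtain a left $\cU$-approximation, it suffices, after shifting, to find a morphism from $Z$ into $\cU$ through which all morphisms $Z\to\Sigma^nN$ with $N\in\cM$ factor. There is an exact sequence
\[
\Hom(\tau_{\leq0}Z,\Sigma^nN)\to\Hom(Z,\Sigma^nN)\to\Hom(\tau_{\geq1}Z,\Sigma^nN)\to0.
\]
Choose $\tau_{\leq0}Z\to M_0$ monic on $H_0$, with $M_0\in\cM$. Its cocone has homology in negative degrees, so each morphism $\tau_{\leq0}Z\to\Sigma^nN$ factors through it. Since $\cM$ generates, $\tau_{\leq n}\tau_{\geq1}Z$ is represented by a complex $V_n\to\cdots\to V_1$ with $V_1,\ldots,V_{n-1}\in\cM$. As $\Ext^{n-i}(V_i,N)=0$ for $0<i<n$, each morphism $\tau_{\geq1}Z\to\Sigma^nN$ factors through $\Sigma^nV_n$. It hence factors through $\Sigma^nM_1$, where $V_n\to M_1$ is a left $\cM$-approximation. Extend $\tau_{\geq1}Z\to\Sigma^nM_1$ to $Z$. Then $Z\to M_0\oplus\Sigma^nM_1$ is as required.

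The two remaining conditions are dual to those proved.
\end{proof}

\begin{theorem}\label{thm ct sufficiency}
In Set-up \ref{setup ct}, the category $\cM^{(m)}$ is $((n+2)(m+1)-2)$-abelian.
\end{theorem}

\begin{proof}
An $n$-cluster tilting subcategory of a triangulated category which is stable under $\Sigma^{\pm n}$ is $(n+2)$-angulated with suspension $\Sigma^n$ \cite[Thm.~1]{GKO13}. This applies to $\cU$. The sums of objects $\Sigma^{jn}M$ with $j\geq0$ and those with $j<0$ form a split t-structure, with $\cU[0,0]=\cM$ and $\cU[0,m]=\cM^{(m)}$. Now use Theorem \ref{thm split}.
\end{proof}

\section{No other t-structures work}\label{sec converse}

\subsection{Necessity of the two conditions}

\begin{setup}\label{setup converse}
Let $\cT$ be triangulated with a t-structure, and assume that $\cE=\cT[0,m]$ is $d$-abelian.
\end{setup}

Given $A\in\cH$, $X\in\cE$ and $h:A\to\Sigma X$, form a triangle $X\xrightarrow{f}Y\to A\xrightarrow{h}\Sigma X$. Then $Y\in\cE$, and $f$ is monic by Lemma \ref{lem helix}. By Lemma \ref{lem test}, the truncated helix is left exact in every degree other than $d+1$. We apply this to two choices of $h$.

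\begin{proposition}\label{prop a}
If $1\leq j\leq m+1$ and $E^j\neq0$, then $d=3(m+1-j)+1$.
\end{proposition}

\begin{proof}
Take $0\neq h\in E^j(A,B)$ and $X=\Sigma^{j-1}B$, and put $s=m+1-j$. Since $Y\in\cT[0,j-1]$, the truncated helix in degrees $3s+1$, $3s+2$, $3s+3$ is
\[
\Sigma^sY\to\Sigma^sA\to\tau_{\leq m}\Sigma^{m+1}B=0.
\]
As $h\neq0$, the identity of $\Sigma^sA$ does not lift to $\Sigma^sY$. So left exactness fails in degree $3s+2$, which forces $3s+2=d+1$.
\end{proof}

\begin{proposition}\label{prop b}
If $d=3(m-r)+1$ with $0<2r\leq m$, then condition \ref{cond b} of Theorem \ref{thm A} holds.
\end{proposition}

\begin{proof}
Let $\xi$ and $\eta$ be as in \ref{cond b}, and complete $\eta$ to a triangle \eqref{eq two stage}. Since $(\Sigma^{r+1}\eta)\xi=0$, there is $h:A\to\Sigma^{r+1}P$ with $(\Sigma^{r+1}\pi)h=\xi$. We use this $h$, with $X=\Sigma^rP\in\cT[r,2r]$. Then $Y\in\cT[0,2r]$.

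Put $j=m-2r$. The object $\Sigma^{j+1}X$ has homology $B$ in degree $m-r+1\leq m$ and $C$ in degree $m+1$. So the truncated helix in degrees $3j+1$, $3j+2$, $3j+3$ is
\[
\Sigma^jY\to\Sigma^jA\xrightarrow{\Sigma^j\xi}\Sigma^{j+r+1}B.
\]
It is left exact in degree $3j+2$, because $3j+2<d+1$. Choose a triangle
\[
\Sigma^rB\to Q\xrightarrow{u}A\xrightarrow{\xi}\Sigma^{r+1}B.
\]
Since $\Sigma^jQ\in\cE$ and $\xi u=0$, the morphism $u$ factors through $Y\to A$. Hence $hu=0$, and so $h=(\Sigma^{r+1}g)\xi$ for some $g:B\to P$. The endomorphism $e=\pi g$ of $B$ satisfies
\[
(\Sigma^{r+1}e)\xi=\xi,\qquad\eta e=0.
\]
As $d\neq3m+1$, Proposition \ref{prop a} shows that $\cH$ is semisimple. So the image $B'$ of $e$ is a summand of $B$, and the epimorphism $B\to B'$ induced by $e$ splits. The two equations now show that $\xi$ factors through $\Sigma^{r+1}B'$ and that $\eta$ vanishes on $B'$.
\end{proof}

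\begin{proof}[Proof of Theorem \ref{thm A}]
By Theorem \ref{thm sufficiency}, only necessity is left. Choose $0\leq r\leq m$ with $E^{r+1}\neq0$. Proposition \ref{prop a} gives $d=3(m-r)+1$. It also gives \ref{cond a}, since another index $j$ with $E^j\neq0$ would give another value of $d$. Proposition \ref{prop b} gives \ref{cond b}.
\end{proof}

\subsection{Examples}

Let $\Gamma$ be a finite quiver with arrows in homological degree $r\geq1$, and let $\Lambda$ be $\KK\Gamma$ or $\KK\Gamma/J^2$, with zero differential. The derived category of dg $\Lambda$-modules with finite dimensional total homology has a standard t-structure. An object $A$ of its heart is a family of finite dimensional vector spaces $A_v$ indexed by the vertices.

The algebras $\KK\Gamma$ and $\KK\Gamma/J^2$ are Koszul dual, up to reversing arrows. With a suitable convention for composing paths, the Koszul resolutions of the simple modules give the following. For both algebras, $E^j=0$ unless $r+1$ divides $j$, and an element $\xi\in E^{r+1}(A,B)$ is a family of linear maps $\xi_\alpha:A_v\to B_w$ indexed by the arrows $\alpha:v\to w$. For $\KK\Gamma$, we have $E^j=0$ for $j>r+1$. For $\KK\Gamma/J^2$, an element of $E^{2r+2}$ is a family of linear maps indexed by the paths of length two, and the product of $\xi$ and $\eta$ is the family $(\pm\eta_\beta\xi_\alpha)$.

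\begin{proof}[Proof of Corollary \ref{cor B}]
i) Here $E^j=\Ext^j_\cC$, and $E^j=0$ implies $E^{j+1}=0$ for $j\geq1$ by the Yoneda description. If $\cC$ is semisimple, then so is $\cC[0,m]$. Otherwise only $r=0$ is possible in Theorem \ref{thm A}, and since $m\geq1$, condition \ref{cond a} is equivalent to $\Ext^2_\cC=0$.

ii) Theorem \ref{thm A} excludes all other values. The category of abelian groups gives $d=3m+1$. For $1\leq r\leq m$, take $\Lambda=\KK\Gamma$ with $\Gamma=(1\to2)$. Then \ref{cond a} holds, and \ref{cond b} holds with $B'=B_2$ and $B''=B_1$. So $\cT[0,m]$ is $(3(m-r)+1)$-abelian. It is not semisimple, since by Proposition \ref{prop a} it is $d$-abelian for only one $d$.

iii) Condition \ref{cond a} holds because $m+1=2r+1<2r+2$. For \ref{cond b}, let $B'$ be the sum of the images of the maps $\xi_\alpha$, and let $B''$ be any complement.

iv) For the Postnikov t-structure, the heart is the category of $\ZZ_{(p)}$-modules, and $E^j(A,B)$ is the cohomology group $H^j(HA;B)$ of the Eilenberg--Mac\,Lane spectrum. It is classical that $HA$ has no integral homology in degrees $0<i<2p-2$. By universal coefficients, $E^j=0$ for $2\leq j\leq2p-3$. On the other hand, $E^1\neq0$, and the Steenrod operation $P^1$ (or $\mathrm{Sq}^2$ if $p=2$) shows $E^{2p-2}\neq0$. So the criterion of Theorem \ref{thm A} becomes $d=3m+1$ and $m+1\leq2p-3$.
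\end{proof}

\begin{remarks}\label{remarks examples}
Let $\Gamma$ be a single loop $x$, and let $m=2r$.

i) Condition \ref{cond b} cannot be omitted. The dg algebras $\KK[x]/(x^2)$ and $\KK[x]$ have the same heart and the same $E^j$ for $j\leq m+1$. For $\KK[x]$, condition \ref{cond b} fails with $A=B=C=\KK$ and $\xi,\eta\neq0$. So $\cT[0,2r]$ is $(3r+1)$-abelian for the first algebra, and is not $d$-abelian for any $d$ for the second.

ii) For $\Lambda=\KK[x]/(x^2)$, the sequence \eqref{eq d exact} gives a non-contractible $(3r+1)$-exact sequence
\[
\Sigma^r\KK\to\Lambda\to\KK\to\Sigma^{r+1}\KK\to\cdots\to\Sigma^r\Lambda\to\Sigma^r\KK
\]
whose end terms are the same indecomposable object. This cannot happen in $\cC[0,l]$ with $\cC$ hereditary and $l\geq1$. There the first term of such a sequence has a nonzero summand in $\cC$, by the proof of Proposition \ref{prop mono}, and dually the last term has one in $\Sigma^l\cC$. In view of Corollary \ref{cor B} i), and since $3r+1\neq1$, this example is not equivalent to any $\cC[0,l]$.
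\end{remarks}

\section{Only global dimension at most $n$ works}\label{sec higher converse}

We now finish the proof of Theorem \ref{thm D}. Without a bound on the global dimension there are no helices to truncate, so we study an arbitrary $d$-exact sequence one layer at a time.

\begin{setup}\label{setup higher}
Let $\cM$ be an $n$-cluster tilting subcategory of an abelian category $\cC$, let $m\geq1$, and put $\cE=\cM^{(m)}$.

For a complex $W$ in $\cE$, the \emph{layer} $W_j$ is the complex in $\cM$ obtained by applying $H_{jn}$ to each term. Since negative Ext groups vanish, the summands of the terms of $W$ in homological degrees $\geq jn$ form a subcomplex. This gives a degreewise split filtration of $W$ with subquotients $\Sigma^{jn}W_j$.

For a bounded complex $K$ in $\cM$, let $a(K)$ be the supremum of the integers $a$ such that $K$ is homotopy equivalent to a bounded complex in $\cM$ which vanishes in degrees $<a$. It is infinite exactly when $K$ is contractible.
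\end{setup}

Replacing $\cC$ by $\cC^{\mathrm{op}}$ replaces $\cE$ by $\cE^{\mathrm{op}}$ and interchanges layers $j$ and $m-j$. The spectral sequences below come from the hard truncations of a bounded complex, viewed in $D^b(\cC)$, so they require neither projectives nor injectives.

\begin{lemma}\label{lem start}
Let $K$ be a bounded, non-contractible complex in $\cM$ which is exact in $\cC$, and put $a=a(K)$. Then, as functors on $\cM$,
\[
H^i\Hom(-,K)=0\ \text{ for }i\leq a+n,\qquad H^{a+n+1}\Hom(-,K)\cong H^a\Ext^n(-,K)\neq0.
\]
\end{lemma}

\begin{proof}
We can assume $K^i=0$ for $i<a$. For $L\in\cM$, the spectral sequence with first page $\Ext^q(L,K^p)$ converges to zero. Its columns $p<a$ and its rows $0<q<n$ vanish. This gives the first assertion, and shows that the differential on page $n+1$ is an isomorphism
\begin{equation}\label{eq transgression}
\Ker\big(\Ext^n(L,K^a)\to\Ext^n(L,K^{a+1})\big)\cong H^{a+n+1}\Hom(L,K).
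\end{equation}

The monomorphism $K^a\to K^{a+1}$ does not split, by maximality of $a$. Complete it to an $n$-exact sequence $K'$ in degrees $a,\ldots,a+n+1$. By \ref{C1}, the isomorphism \eqref{eq transgression} also holds for $K'$, with the same left hand side. If that side vanished for all $L$, then $K'$ would be left exact in all degrees, hence contractible, and the monomorphism would split.
\end{proof}

\begin{lemma}\label{lem layers}
The layers of a $d$-exact sequence $W$ in $\cE$ are exact in $\cC$.
\end{lemma}

\begin{proof}
Let $i\leq d$. Choose $z:L\to W_j^i$ with $L\in\cM$ whose image is the kernel of $W_j^i\to W_j^{i+1}$, and view it as a morphism $\Sigma^{jn}L\to W^i$. The nonzero components of its composite with the differential of $W$ lie in the groups $\Ext^{(l-j)n}(L,W_l^{i+1})$ with $l>j$. By \ref{C3}, we can assume that they all vanish. Then $\Sigma^{jn}L\to W^i$ factors through $W^{i-1}$. Applying $H_{jn}$ shows that $z$ factors through $W_j^{i-1}$. So $W_j$ is exact in degrees $\leq d$. By duality, it is exact in degrees $\geq1$.
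\end{proof}

\begin{proposition}\label{prop staircase}
If $W$ is a non-contractible $d$-exact sequence in $\cE$, then $d=(n+2)(m+1)-2$ and $a(W_j)=j(n+2)$ for $0\leq j\leq m$.
\end{proposition}

\begin{proof}
Put $a_j=a(W_j)$. Some layer is not contractible; let $W_s$ be the highest one. We show by descending induction that
\begin{equation}\label{eq staircase}
a_j=d-n-(s-j)(n+2)\qquad(0\leq j\leq s).
\end{equation}
For $L\in\cM$, there is an exact sequence of complexes
\[
0\to G_j(L)\to\Hom(\Sigma^{jn}L,W)\to\Hom(L,W_j)\to0,
\]
where $G_j(L)$ is filtered by the complexes $\Ext^{(l-j)n}(L,W_l)$ with $l>j$, and the one with $l=j+1$ is a quotient. The middle complex has cohomology only in degree $d+1$.

The complex $G_s(L)$ is exact. So $\Hom(-,W_s)$ has cohomology only in degree $d+1$, and Lemmas \ref{lem start} and \ref{lem layers} give $a_s+n+1=d+1$. This is \eqref{eq staircase} for $j=s$.

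Let $j<s$, assume \eqref{eq staircase} for larger indices, and put $a=a_{j+1}$. Then $a<d$. For $l\geq j+2$ we have $a_l\geq a+n+2$, so the corresponding subquotients of $G_j$ have no cohomology in degrees $\leq a+1$. Consequently $H^iG_j=0$ for $i<a$, and
\[
H^aG_j\cong H^a\Ext^n(-,W_{j+1})\neq0
\]
by Lemma \ref{lem start}. We have $H^{i-1}\Hom(-,W_j)\cong H^iG_j$ for $i\leq d$. Thus the lowest cohomology of $\Hom(-,W_j)$ lies in degree $a-1$. So $W_j$ is not contractible, and Lemma \ref{lem start} gives $a_j+n+1=a-1$. This proves \eqref{eq staircase}.

In particular, $W_0$ is not contractible. By duality, neither is $W_m$, so $s=m$. For $L\in\cM$ we have $\Hom(W,L)\cong\Hom(W_0,L)$, so $W_0$ is right exact in $\cM$ in degrees $\geq1$. If $a_0>0$, it would be right exact in all degrees and hence contractible. So $a_0=0$, and both assertions follow from \eqref{eq staircase}.
\end{proof}

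The next proof uses a monomorphism with an additional Ext component, a device taken from \cite[Prop.~4.3]{JS25}.

\begin{proposition}\label{prop right exact}
Assume that $\cE$ is $d$-abelian. For every $n$-exact sequence $K$ in $\cM$ and every $N\in\cM$, the following sequence is exact:
\[
\Ext^n(K^{n+1},N)\to\Ext^n(K^n,N)\to\cdots\to\Ext^n(K^0,N)\to0.
\]
\end{proposition}

\begin{proof}
Let $\phi:K^0\to K^1$ be the first differential, and let $\gamma\in\Ext^n(K^0,N)$. The morphism $\phi$ is monic in $\cE$, since $\Hom(\Sigma^{jn}\cM,K^0)=0$ for $j>0$. Hence so is
\[
f=\begin{pmatrix}\phi\\ \gamma\end{pmatrix}:K^0\to K^1\oplus\Sigma^nN.
\]
Complete $f$ to a $d$-exact sequence $W$. Its layer $W_0$ is a cokernel sequence of $\phi$ in $\cM$, so it is homotopy equivalent to $K$. We have $a(W_1)\geq n+2$: this is Proposition \ref{prop staircase} if $W$ is not contractible, and is clear otherwise. The exact sequence of complexes
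\[
0\to\Ext^n(W_0,N)\to\Hom(W,\Sigma^nN)\to\Hom(W_1,N)\to0
\]
therefore induces injections
\[
H_i\Ext^n(W_0,N)\hookrightarrow H_i\Hom(W,\Sigma^nN)\qquad(0\leq i\leq n).
\]
For $i\geq1$ the target is zero. For $i=0$ the class of $\gamma$ maps to zero, because $\gamma$ factors through $f$. So $\gamma$ lies in the image of $\Ext^n(\phi,N)$. Since $\gamma$ was arbitrary, we are done.
\end{proof}

The link between exactness of $\Ext^n$ on $n$-exact sequences and the vanishing of further Ext groups is familiar from \cite{EN23}. Here it gives the ``only if'' part of Theorem \ref{thm D}.

\begin{theorem}\label{thm higher converse}
If $\cE$ is $d$-abelian, then $\gldim\cC\leq n$. If moreover $\cC$ is not semisimple, then $d=(n+2)(m+1)-2$.
\end{theorem}

\begin{proof}
We first show by induction on $q>n$ that $\Ext^q(\cM,\cM)=0$. Let $\xi\in\Ext^q(M,N)$ with $M,N\in\cM$. By \ref{C3} and \ref{C1}, there is an $n$-exact sequence $K$ with $K^{n+1}=M$ such that $\xi$ pulls back to zero on $K^n$. The spectral sequence whose first page has $\Ext^t(K^p,N)$ in position $(p,t)$ converges to zero. Its differential on page $k$ goes from $(p,t)$ to $(p-k,t-k+1)$.

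The class $\xi$ lies in position $(n+1,q)$, which receives no nonzero differential, and it is a cycle on the first page. The later differentials send it to positions $(p,t)$ with $p\leq n-1$ and $t=p+q-n<q$. These vanish if $p<0$. If $p\geq0$, then $0<t<q$, so by rigidity and induction they vanish unless $t=n$. For $t=n$, they vanish from the second page on by Proposition \ref{prop right exact}. So $\xi$ survives, and hence $\xi=0$.

Now use \ref{C2}. Induction on the length of an $\cM$-coresolution of $A\in\cC$ gives $\Ext^q(A,\cM)=0$ for all $q>n$. Induction on the length of an $\cM$-resolution of $B\in\cC$ then gives $\Ext^q(A,B)=0$ for all $q>n$. Thus $\gldim\cC\leq n$.

If every monomorphism in $\cM$ splits, then finite $\cM$-resolutions split from the left, so $\cC=\cM$ and $\cC$ is semisimple. Otherwise, a non-split monomorphism in $\cM$ starts a non-contractible $d$-exact sequence in $\cE$, and Proposition \ref{prop staircase} determines $d$.
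\end{proof}

\begin{proof}[Proof of Theorem \ref{thm D}]
If $\cC$ is semisimple, then $\cM=\cC$ and $\cM^{(m)}\simeq\cC^{m+1}$ is semisimple. In all other cases, combine Theorems \ref{thm ct sufficiency} and \ref{thm higher converse}.
\end{proof}

\section{Questions}\label{sec questions}

Problems 6.1 and 6.3 of \cite{JS25} involve values of $d$ which are not congruent to $1$ modulo $3$. We do not settle them, but Corollary \ref{cor B} ii) shows that truncating a single t-structure on a triangulated category gives only semisimple examples for such $d$.

\begin{problem}
Given two t-structures on $\cT$ with $\cT'_{\geq0}\subseteq\cT_{\geq0}$, when is $\cT_{\geq0}\cap\cT'_{\leq0}$ a $d$-abelian category? Theorem \ref{thm A} is the case where the second t-structure is a shift of the first.
\end{problem}

\begin{problem}
By \cite{Kva22,EN22}, each category in Corollary \ref{cor B} iii) is a $(3r+1)$-cluster tilting subcategory of an abelian category. Describe this abelian category in terms of $\Gamma$ and $r$.
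\end{problem}

\end{document}
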